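\documentclass[aps,prx,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb,braket}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\Smap}{\mathbb{S}}
\newcommand{\E}{\mathcal{E}}

\begin{document}

\title{Thermalization by quantum scattering without resolving the energy levels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a fixed quantum system $Y$ bombarded by massive particles $X$ in
effusing wave-packets. Known thermalization results require the energy width of
the packets, or the collision rate, to be small compared to the level spacing of
$Y$. We remove this requirement. For any interaction of finite range, a packet of
duration $T$ displaces the thermal state by $O(\ln T/T)$, with a prefactor that is
independent of the Hamiltonian and dimension of $Y$ and of the strength of a
repulsive interaction. No effusing state of the same duration can improve on this
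by more than the logarithm. Repeated collisions thermalize $Y$, up to an error of
the same order, if and only if its Hamiltonian and the interaction have no common
invariant subspace. Convergence is exponential, is uniform across level crossings,
and needs no micro-reversibility. We also give an example in which it is uniform
in the dimension of $Y$.
\end{abstract}

\maketitle

\section{Introduction}

A target hit by a dilute stream of particles is one of the simplest autonomous
models of a system in contact with a heat bath. The effect of each particle $X$ on
the target $Y$ is fixed by the scattering operator, and no interaction has to be
switched on or off. Jacob, Esposito, Parrondo and Barra \cite{Jacob2021} showed
that such collisions thermalize $Y$ when the particles follow the effusion
distribution \cite{Ehrich2020} and come in narrow wave-packets, whose energy width
resolves the levels and Bohr frequencies of $Y$. They assumed non-degeneracy and
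micro-reversibility, and obtained the decay of coherences for generic
interactions. Broad packets create coherences and can even act as a work source
\cite{Jacob2022}. Tabanera-Bravo \emph{et al.}\ \cite{Tabanera2023,Tabanera2026}
found that they still thermalize a non-degenerate system if they arrive at
Poissonian times with a low rate $\Gamma$, with corrections of order
$\hbar\Gamma/\Delta$, where $\Delta$ is a level spacing. Both mechanisms need a
time scale longer than $\hbar/\Delta$. This time diverges at a level crossing and
grows exponentially with the size of a many-body target.

In the low-density limit \cite{Dumcke1985}, the thermal state is known to be
stationary even without micro-reversibility \cite{Alicki2023}, but this limit also
resolves the levels. Bounds free of the level spacing exist for weak-coupling
master equations and for algorithms with externally switched couplings
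\cite{Chen2023,Scandi2025,Ong2026,Chen2026}. The closest to ours is that of Wang
and Ding \cite{Wang2025}, who sum the Dyson series at a small but fixed coupling
and find an error inversely proportional to the interaction time. Such expansions
do not cover a general collision, where the coupling is arbitrary, channels open
and close, and the particle can be trapped in long-lived resonances.

Our analysis rests on two observations. The first is that an effusing ensemble is
the Boltzmann operator of the particle cut to a window of arrival times, so that a
collision can disturb it only at the edges of the window. This gives our first
result: a non-perturbative bound on the displacement of the thermal state, in
which $\hbar/\Delta$ is replaced by the time needed to cross the scatterer plus
the thermal time $\hbar\beta$, up to a logarithm. The second is that an observable
that does not relax must commute with the scattering matrix and hence, by inverse
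scattering, with the interaction. This gives our second and main result, a
necessary and sufficient condition for thermalization that holds uniformly in the
level spacing.

Sections~\ref{sec.model} and \ref{sec.ens} introduce the scattering map and the
incident ensembles. The thermal state is shown to be nearly stationary in
section~\ref{sec.stat} and to attract all states in section~\ref{sec.therm}.
Section~\ref{sec.int} covers particles with internal levels. In
section~\ref{sec.app} we use a contact interaction to treat arbitrarily dense
spectra and to prove a lower bound on the error, and we conclude in
section~\ref{sec.concl}. Four appendices contain the technical steps.

\section{The model}\label{sec.model}

The particle $X$ has mass $m$ and moves on a line. The system $Y$ has finite
dimension $N$ and an arbitrary Hamiltonian $H_Y=\sum_j e_j\ket{j}\bra{j}$, with
thermal state $\rho_\beta=e^{-\beta H_Y}/Z$. We set $\hbar=2m=1$, so that $\beta$
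is also a time. The total Hamiltonian is
\begin{equation}
H=H_0+V(x),\qquad H_0=H_X+H_Y,\qquad H_X=p^2,
\end{equation}
where $V(x)$ is a bounded measurable function with values in the Hermitian
$N\times N$ matrices. Its range $a$ and depth $v\geq0$ are defined by
\begin{equation}\label{V}
V(x)=0\quad\text{for }|x|>a,\qquad V(x)\geq -v\,\I .
\end{equation}
We assume no symmetry under time reversal or reflection. We write $\|\cdot\|$ for
the norm of a vector or operator, and $\|\cdot\|_1$ for the trace norm.

The M{\o}ller operators $\Omega_\pm=\lim_{t\to\mp\infty}e^{iHt}e^{-iH_0t}$ exist,
are isometries with a common range, and satisfy $H\Omega_\pm=\Omega_\pm H_0$
\cite{ReedSimon}. Hence $S=\Omega_-^\dagger\Omega_+$ is unitary, commutes with
$H_0$, and obeys $\Omega_+=\Omega_-S$. We label plane waves by their energy
$E=k^2>0$ and direction $\alpha=\pm$, with
$\braket{x|E,\alpha}=e^{i\alpha kx}/\sqrt{4\pi k}$. Then
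\begin{equation}\label{smatrix}
S\ket{E,\alpha}\ket{j}=\sum_{\alpha',j'}s^{\alpha'\alpha}_{j'j}(E+e_j)
\ket{E+e_j-e_{j'},\alpha'}\ket{j'},
\end{equation}
where the sum runs over open channels. The scattering matrix $s(E)$ is unitary on
these channels and tends to the identity as $E\to\infty$. As in
Ref.~\cite{Jacob2021}, the evolution of $Y$ alternates between collisions and free
evolution,
\begin{equation}\label{map}
\Smap\rho=\Tr_X\big[S(\rho_X\otimes\rho)S^\dagger\big],\qquad
\E_t\rho=e^{-iH_Yt}\rho\,e^{iH_Yt}.
\end{equation}

\section{Ensembles of effusing wave-packets}\label{sec.ens}

\subsection{Packets with a random arrival time}

The effusion distribution of kinetic energies is $\beta e^{-\beta E}$. It is
realized by the pure packets
\begin{equation}
\ket{\phi^\alpha_t}=\int_0^\infty dE\,\sqrt\beta\,e^{-\beta E/2}e^{iEt}
\ket{E,\alpha},
\end{equation}
which reach the origin around time $t$. Their energy width is $1/\beta$. For a
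probability density $w(t)$ of bounded variation we define
\begin{equation}\label{rhow}
\rho_X^0=\frac12\sum_\alpha\ket{\phi^\alpha_0}\bra{\phi^\alpha_0},\qquad
\rho_X^w=\frac12\sum_\alpha\int dt\,w(t)\ket{\phi^\alpha_t}\bra{\phi^\alpha_t},
\qquad T=\frac{2}{\int|dw|}.
\end{equation}
We call $T$ the \emph{duration} of $w$. It is the length of the interval for a
uniform density, and $1/\Gamma$ for an exponential density of rate $\Gamma$. Since
$[S,H_0]=0$, the corresponding scattering maps are related by
\begin{equation}\label{cov}
\Smap_w=\int dt\,w(t)\,\E_{-t}\circ\Smap_0\circ\E_t .
\end{equation}

\subsection{Packets with a given energy width}

Ensembles like those of Ref.~\cite{Jacob2021} are close to the previous ones. Take
any normalized shape $f(E)$ supported in $[0,\delta]$, let $\ket{f^\alpha_{E_0}}$
have amplitude $f(E-E_0)$ and direction $\alpha$, and set
\begin{equation}\label{rhof}
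\rho_X^f=\frac12\sum_\alpha\int_0^\infty dE_0\,\beta e^{-\beta E_0}
\ket{f^\alpha_{E_0}}\bra{f^\alpha_{E_0}} .
\end{equation}
Then there is a density $w$ such that
\begin{equation}\label{fw}
\|\rho_X^f-\rho_X^w\|_1\leq2\beta\delta,\qquad T\geq 2/\delta .
\end{equation}
To see this, write $e^{\beta E/2}f(E)=(2\pi)^{-1/2}\int dt\,u(t)e^{iEt}$ and take
$w=|u|^2/\mathcal N$, where $\mathcal N=\|u\|^2\in[1,e^{\beta\delta}]$. Extend the
integral in Eq.~\eqref{rhof} down to $E_0=-\delta$, keeping only the components
with $E>0$. By Parseval's identity the result is exactly $\mathcal N\rho_X^w$. The
added part is positive with trace $\mathcal N-1$, so the distance is at most
$2(1-1/\mathcal N)\leq2\beta\delta$. Finally, $\tilde u=e^{i\delta t/2}u$ has
frequencies in $[-\delta/2,\delta/2]$, which gives
$\int|dw|\leq2\|\tilde u\|\|\tilde u'\|/\mathcal N\leq\delta$.

\section{Stationarity of the thermal state}\label{sec.stat}

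Let $t_c=a\sqrt{\pi\beta}$, or $a\sqrt{2\pi m\beta}$ in ordinary units, be the
time needed to cross the interaction region at the mean thermal speed. Our first
result is the following.

\emph{There is a numerical constant $C_0$ such that, for every $N$, $H_Y$ and
$\beta>0$, every potential obeying Eq.~\eqref{V}, and every $w$ of duration $T$,
the state $\sigma=\rho_X^w\otimes\rho_\beta$ satisfies}
\begin{equation}\label{first}
\|S\sigma S^\dagger-\sigma\|_1\leq\varepsilon_T\equiv\frac{e^{\beta v}}{T}
\left[4t_c+C_0\,\beta\ln\Big(2+\frac T\beta\Big)\right].
\end{equation}
\emph{The same holds for $\sigma=\rho_X^f\otimes\rho_\beta$ with $T=2/\delta$. In
both cases $\|\Smap\rho_\beta-\rho_\beta\|_1\leq\varepsilon_T$.}

Notice that $\varepsilon_T$ contains no property of $Y$. If the interaction is
repulsive ($v=0$), it does not depend on its strength either. The rest of this
section proves Eq.~\eqref{first}.

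\subsection{Reduction to a time window}

The function $x\ln(2+1/x)$ is increasing and concave. By Eq.~\eqref{fw}, the case
of $\rho_X^f$ therefore follows from that of $\rho_X^w$ after enlarging $C_0$.
Slicing the graph of $w$ horizontally expresses it as a mixture of uniform
densities on intervals $I$. The mean of $2/|I|$ in this mixture is $\int|dw|$, by
the coarea formula. By concavity, it is enough to treat a uniform density on one
interval $I$ of length $T$.

Let $\Xi$ be the isometry from the energy to the time representation,
$(\Xi u)(s)=(2\pi)^{-1/2}\int_0^\infty dE\,e^{-iEs}u(E)$, acting separately on
each direction. For a set of times $\Lambda$ with indicator function $1_\Lambda$,
put $W_\Lambda=\Xi^\dagger1_\Lambda\Xi$. Then $W_{\mathbb R}=\I$,
$e^{-iH_Xt}W_\Lambda e^{iH_Xt}=W_{\Lambda-t}$, and
\begin{equation}\label{sigma}
\sigma=\frac{\pi\beta}{TZ}\,e^{-\beta H_0/2}\,W_I\,e^{-\beta H_0/2}.
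\end{equation}
The Boltzmann factors commute with $S$, so only the window $W_I$ has to be
followed through the collision.

\subsection{Following the window through the collision}

We use a propagation observable, a standard device of time-dependent scattering
theory \cite{Derezinski}, built here to commute exactly with $V$. Call the two
half-lines $r=|x|-a>0$ the \emph{leads}, and let $1_{\rm in}$ be the projector
onto $|x|\leq a$. The Dirichlet Laplacian $h$ on the leads has eigenfunctions
$\sin(kr)/\sqrt{\pi k}$ normalized in energy. Through them $\Xi$ and $W_\Lambda$
also act on the leads, with the lead index in place of $\alpha$.

Fix a smooth function $0\leq\chi(y)\leq1$ that vanishes for $y\leq1/2$ and equals
$1$ for $y\geq1$. Let $d=d(t)$ be the distance from $t$ to the endpoints of $I$.
Set $\chi_t=\chi(r/\sqrt d)$ on the leads, $\chi_t=0$ for $|x|\leq a$, and
\begin{equation}\label{J}
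J_t=1_I(t)+\chi_t\big[W_{I-t}-1_I(t)\big]\chi_t .
\end{equation}
The bracket equals $\pm W_{\Lambda_t}$, where $\Lambda_t$ is $I-t$ if $t\notin I$
and its complement if $t\in I$. In both cases $|s|\geq d$ on $\Lambda_t$.

For vectors $\psi,\psi'\in\mathcal H$, let
$\psi_t=e^{-iHt}e^{-\beta H/2}\Omega_+\psi$, define $\psi'_t$ likewise, and
consider $F(t)=\braket{\psi_t|J_t|\psi'_t}$. Here $\mathcal H$ is the Hilbert
space of $X$ and $Y$. We compute the total change of $F$ in two ways.

Since $\chi_tV=0$ and $\chi_t$ vanishes near $r=0$,
\begin{equation}
\frac{d}{dt}\,e^{i(h+H_Y)t}\chi_t\psi_t=e^{i(h+H_Y)t}L_t\psi_t,\qquad
L_t=\dot\chi_t+i[p^2,\chi_t]=\dot\chi_t-i\chi_t''-2i\chi_t'\partial_r .
\end{equation}
The operator $L_t$ is symmetric. Hence, except at the endpoints of $I$ and at its
midpoint, where $F$ is continuous,
\begin{equation}\label{Fdot}
\dot F(t)=\pm\braket{\psi_t|L_tW_{\Lambda_t}\chi_t+{\rm h.c.}|\psi'_t}.
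\end{equation}
As $t$ approaches an endpoint, $\chi_t$ tends strongly to $\I-1_{\rm in}$, so that
$J_t\to1_I(t)1_{\rm in}+W_{I-t}$. Thus $F$ jumps there by
$\pm\braket{\psi_t|1_{\rm in}|\psi'_t}$.

On the other hand, for large $|t|$ the motion is free. For a dense set of states a
free wave has amplitude $O(|t|^{-1/2})$, so it leaves the region of size
$O(|t|^{1/2})$ where $\chi_t\neq1$. By stationary phase, as $t\to\mp\infty$ only
the components $e^{\mp ik|x|}=e^{\mp ika}e^{\mp ikr}$ survive, and the same is
true of the two exponentials in $\sin kr$. Therefore, strongly,
\begin{equation}
\lim_{t\to\mp\infty}e^{i(h+H_Y)t}\chi_t\,e^{-iHt}\Omega_\pm=\mp i\,e^{\mp ia|p|},
\end{equation}
up to a relabeling of directions as leads, which does not affect $W_I$. Write
$\sigma^b=e^{ib|p|}\sigma e^{-ib|p|}$. Using the intertwining relation,
$\Omega_+=\Omega_-S$ and Eq.~\eqref{sigma}, we get
\begin{equation}
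\frac{\pi\beta}{TZ}\big[F(+\infty)-F(-\infty)\big]
=\braket{\psi|S^\dagger\sigma^{-a}S-\sigma^a|\psi'} .
\end{equation}
We equate this to the sum of the two jumps and the integral of Eq.~\eqref{Fdot}.
Since $\psi,\psi'$ are arbitrary and $e^{-iHt}\Omega_+$ is an isometry,
\begin{equation}\label{master}
\|S^\dagger\sigma^{-a}S-\sigma^a\|_1\leq\frac{2\pi\beta}{TZ}
\left[\Tr\big(1_{\rm in}e^{-\beta H}\big)+\int dt\,
\big\|e^{-\beta H/2}L_tW_{\Lambda_t}\chi_te^{-\beta H/2}\big\|_1\right].
\end{equation}

\subsection{The two contributions}

The first term is the equilibrium weight of the interaction region. Apart from
bound states, it is a thermal average of Smith's dwell time \cite{Smith1960}, and
it stays bounded however long individual resonances live. We show in
appendices~\ref{app.heat} and \ref{app.lead} that, with a numerical constant
$C_1$,
\begin{align}
\Tr\big(1_{\rm in}e^{-\beta H}\big)&\leq e^{\beta v}Z\,\frac{a}{\sqrt{\pi\beta}},
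\label{box}\\
\big\|e^{-\beta H/2}L_tW_{\Lambda_t}\chi_te^{-\beta H/2}\big\|_1&\leq
e^{\beta v}Z\,\frac{C_1}{d}\min\{1,(d/\beta)^{1/4}\}\min\{1,(T/d)^{1/2}\}.
\label{lead}
\end{align}
Each value of $d$ is attained at most four times. The integral in
Eq.~\eqref{master} is thus at most $4C_1e^{\beta v}Z\,[6+\ln\max\{1,T/\beta\}]$,
and for a numerical constant $C_2$,
\begin{equation}\label{half}
\|S^\dagger\sigma^{-a}S-\sigma^a\|_1\leq\frac{e^{\beta v}}{T}
\big[2t_c+C_2\,\beta\ln(2+T/\beta)\big].
\end{equation}
To remove the shifts, we apply Eq.~\eqref{half} to $V=0$ with $a/2$ in place of
$a$. There $S=\I$, so
\begin{equation}
\|\sigma^{\pm a}-\sigma\|_1=\|\sigma^{-a/2}-\sigma^{a/2}\|_1\leq
\big[t_c+C_2\,\beta\ln(2+T/\beta)\big]/T .
\end{equation}
The triangle inequality and the unitarity of $S$ now give Eq.~\eqref{first}.

\section{Repeated collisions and thermalization}\label{sec.therm}

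\subsection{Three protocols}

Let $\Phi_n$ denote the $n$th collision followed by the free evolution until the
next one, and let $\rho^{(n)}=\Phi_n\cdots\Phi_1\rho^{(0)}$. We consider three
protocols:
\begin{enumerate}
\item[(i)] particles in the state $\rho_X^w$, with any prescribed waiting times;
\item[(ii)] particles in the state $\rho_X^0$, with independent random waiting
times whose density has duration $T$, and $\rho^{(n)}$ averaged over these times;
\item[(iii)] particles in the state $\rho_X^f$, with any prescribed waiting times
and $T=2/\delta$.
\end{enumerate}
For Poissonian arrivals, protocol (ii) has $T=1/\Gamma$, and its fixed points are
the steady states of the equation $\dot\rho=-i[H_Y,\rho]+\Gamma(\Smap_0\rho-\rho)$
studied in Ref.~\cite{Tabanera2023}.

In (i) and (ii), each step is an average over two random times,
\begin{equation}\label{Phi}
\Phi=\big\langle\,\E_t\circ\Smap_0\circ\E_{t'}\,\big\rangle,
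\end{equation}
in which the density of $t$ has duration $T$. In (iii), by Eq.~\eqref{fw}, a step
differs from such a map by at most $2\beta\delta$ in the induced trace norm.
Because $\E_{t'}\rho_\beta=\rho_\beta$, Eqs.~\eqref{cov} and \eqref{first} give
$\|\Phi\rho_\beta-\rho_\beta\|_1\leq\varepsilon_T$ in all three cases.

Suppose that any $k$ consecutive steps multiply the trace norm of traceless
Hermitian matrices by at most $\kappa_k$, with $\kappa_0=1$. The usual telescoping
sum \cite{Chen2023} then yields
\begin{equation}\label{tele}
\|\rho^{(n)}-\rho_\beta\|_1\leq2\kappa_n+\varepsilon_T\sum_{k=0}^{n-1}\kappa_k .
\end{equation}
For instance, if $n_0$ collisions halve the distance between any two states, $Y$
ends up within $2n_0\varepsilon_T$ of $\rho_\beta$, whatever its size.

\subsection{Irreducibility and thermalization}

We call $(H_Y,V)$ \emph{irreducible} if the only matrices that commute with $H_Y$
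and with $V(x)$ for almost every $x$ are multiples of $\I$. For an interaction of
the product form $U(x)\,\nu$ with $U\neq0$, this means that $H_Y$ and $\nu$ have
no proper common invariant subspace. The condition is the counterpart of the
Spohn--Frigerio criterion for Lindblad equations \cite{Spohn1977,Frigerio1978},
but it concerns the Hamiltonian itself. We can now state the main result.

\emph{Fix $\beta$, $V$ and a compact set $\mathcal C$ of Hamiltonians such that
$(H_Y,V)$ is irreducible for every $H_Y\in\mathcal C$. There are constants
$C,c,T_0>0$, depending only on $\beta$, $V$ and $\mathcal C$, such that in each of
the three protocols, for all $T\geq T_0$, $H_Y\in\mathcal C$ and $\rho^{(0)}$,}
\begin{equation}\label{main}
\|\rho^{(n)}-\rho_\beta\|_1\leq C\big(e^{-cn}+\varepsilon_T\big).
\end{equation}
\emph{Conversely, if $(H_Y,V)$ is not irreducible, no incident state thermalizes
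$Y$ from every initial condition.}

The set $\mathcal C$ may contain degenerate Hamiltonians, together with all their
small perturbations. Hence Eq.~\eqref{main} covers packets that are arbitrarily
broad compared to the level spacing. For Poissonian arrivals the error is
$O[\Gamma\ln(1/\Gamma)]$, with no small denominator $\Delta$.

The converse is immediate. A nontrivial projector $P$ commuting with $H_Y$ and $V$
commutes with $S$, so $\Tr(P\rho)$ is conserved. A state with $\Tr(P\rho)=0$ stays
at a distance of at least $2\Tr(P\rho_\beta)$ from $\rho_\beta$.

To prove Eq.~\eqref{main}, we work in the Heisenberg picture. For Hermitian $A$,
let $\|A\|_\beta^2=\Tr(\rho_\beta A^2)$, $A_t=e^{iH_Yt}Ae^{-iH_Yt}$ and
\begin{equation}\label{q}
q(A)=\Tr\big[(\Smap_0\rho_\beta)A^2\big]-\|\Smap_0^\dagger A\|_\beta^2
=\Tr\big[(\rho_X^0\otimes\rho_\beta)(S^\dagger AS-\Smap_0^\dagger A)^2\big].
\end{equation}
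The two expressions show that $0\leq q(A)\leq\|A\|^2$. The norm $\|\cdot\|_\beta$
is invariant under free evolution and its square is convex. Thus a map of the form
\eqref{Phi}, with $w$ the density of $t$, obeys
\begin{equation}\label{conv}
\|\Phi^\dagger A\|_\beta^2\leq\int dt\,w(t)\|\Smap_0^\dagger A_t\|_\beta^2
=\Tr\big[(\Phi\rho_\beta)A^2\big]-\int dt\,w(t)\,q(A_t).
\end{equation}
The first term on the right is at most $\|A\|_\beta^2+\varepsilon_T\|A\|^2$. In
the second we replace $q$ by $Q(A)=\beta^{-1}\int_0^\beta ds\,q(A_s)$. This costs
at most $\beta\|A\|^2/T$, because $\int dt\,|w(t-s)-w(t)|\leq2s/T$.

In appendix~\ref{app.irr} we prove that $Q(A)$ is jointly continuous in $A$ and
$H_Y$, and that for an irreducible pair it vanishes only if $A$ is a multiple of
$\I$. By compactness, there is $c_0\in(0,1]$ such that
$Q(A)\geq c_0\|A\|_\beta^2$ whenever $H_Y\in\mathcal C$ and
$\Tr(\rho_\beta A)=0$. For such $A$,
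\begin{equation}
\|\Phi^\dagger A\|_\beta^2\leq(1-c_0)\|A\|_\beta^2
+(\varepsilon_T+9\beta/T)\|A\|^2,
\end{equation}
where we have added $4\beta\delta=8\beta/T$ to cover protocol (iii).

Let $p_*>0$ be the smallest eigenvalue of $\rho_\beta$ over $\mathcal C$, so that
$\|A\|^2\leq\|A\|_\beta^2/p_*$. Choose $T_0$ such that
$\varepsilon_{T_0}+9\beta/T_0\leq c_0p_*/2$. Since $\Phi^\dagger\I=\I$, every step
then multiplies the variance $\min_\lambda\|A-\lambda\I\|_\beta^2$ of every
observable by at most $1-c_0/2$. By duality we can take
$\kappa_k=p_*^{-1/2}(1-c_0/2)^{k/2}$ for $k\geq1$ in Eq.~\eqref{tele}, which
proves Eq.~\eqref{main}.

\section{Particles with internal levels}\label{sec.int}

Suppose that each particle carries finitely many internal levels, prepared in
their thermal state and uncorrelated with its motion. We apply Eq.~\eqref{first}
to the system formed by these levels and the target, whose thermal state is a
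product, and then trace the internal levels out. The target again satisfies
$\|\Phi\rho_\beta-\rho_\beta\|_1\leq\varepsilon_T$, and hence Eq.~\eqref{tele},
independently of the number and spacing of the internal levels.

\section{Applications}\label{sec.app}

We now take the contact interaction $V(x)=2G\,\delta(x)$, with $G=g(2\I+\nu)$,
$g>0$ and $\|\nu\|\leq1$. Odd waves do not scatter. For even waves, matching the
solutions at $x=0$ as in Ref.~\cite{Jacob2021} gives, on the open channels,
\begin{equation}\label{contact}
s(E)=-\I+2K^{1/2}(K+iG)^{-1}K^{1/2},\qquad K=\sqrt{E-H_Y},
\end{equation}
where the root is positive imaginary on closed channels. Since
${\rm Im}(K+iG)\geq g$, the inverse has norm at most $1/g$. This interaction is
the limit as $a\to0$ of the barriers $G\,1_{[-a,a]}(x)/a$. Their transfer matrices
converge, so $s(E)$ converges away from thresholds and $S$ converges strongly.
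Hence Eq.~\eqref{first} holds for it with $a=v=0$.

\subsection{Arbitrarily dense spectra}

The constants in Eq.~\eqref{main} may depend on $N$. Here is a case where they do
not. Let $0\leq H_Y\leq E_Y$, and draw $\nu$ independently in each collision from
a distribution that is symmetric under $\nu\to-\nu$ and satisfies
$\langle\nu\rho\nu\rangle=\Tr(\rho)\,\I/N$. Uniformly random signed Pauli strings
are an example.

\emph{There is $c>0$, depending only on $\beta E_Y$ and $\beta g^2$, such that in
protocols (i) and (ii) the state averaged over $\nu$ obeys}
\begin{equation}\label{dense}
\|\rho^{(n)}-\rho_\beta\|_1\leq2(1-c)^n+\frac{C_0\,\beta}{c\,T}
\ln\Big(2+\frac T\beta\Big)
\end{equation}
\emph{for every $N$ and $H_Y$.}

In protocol (iii), $c$ is replaced by $c-2\beta\delta$ when this is positive. One
fixed ensemble therefore brings all these systems to a prescribed accuracy,
although their level spacing is at most $E_Y/(N-1)$.

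To prove Eq.~\eqref{dense}, set $\beta=1$ by rescaling. Below, $O(\cdot)$ depends
only on $E_Y$ and $g$. By Eq.~\eqref{smatrix}, the Kraus operator of $\Smap_0$ for
an even outgoing wave of energy $\epsilon>E_Y$ is
\begin{equation}
M_\epsilon=\frac{e^{-\epsilon/2}}{\sqrt2}\,e^{-H_Y/2}\,\tilde s(\epsilon)\,
e^{H_Y/2},\qquad \bra{j}\tilde s(\epsilon)=\bra{j}s(\epsilon+e_j).
\end{equation}
For large $\epsilon$, Eq.~\eqref{contact} is analytic in the disc
$|z-\epsilon|\leq E_Y+1$, where it equals $\I-2iG/\sqrt\epsilon+O(1/\epsilon)$.
Cauchy's formula
$\tilde s(\epsilon)=(2\pi i)^{-1}\oint dz\,(z-\epsilon-H_Y)^{-1}s(z)$ shows that
$\tilde s(\epsilon)$ has the same expansion.

The average of $M_\epsilon\rho M_\epsilon^\dagger$ over $\pm\nu$ is at least
$D_\epsilon\rho D_\epsilon^\dagger$, where
\begin{equation}
D_\epsilon=\frac{M_\epsilon(\nu)-M_\epsilon(-\nu)}{2}
=-ig\sqrt{\frac{2}{\epsilon}}\,e^{-\epsilon/2}\,e^{-H_Y/2}
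\big[\nu+O(\epsilon^{-1/2})\big]e^{H_Y/2}.
\end{equation}
We keep only the energies $\epsilon\geq\epsilon_*$ and put
$b=2g^2\int_{\epsilon_*}^\infty d\epsilon\,e^{-\epsilon}/\epsilon$. Every state
$\rho$ then satisfies
\begin{equation}
\langle\Smap_0\rho\rangle\geq b\left[\frac{\Tr(e^{H_Y}\rho)}{N}e^{-H_Y}
+R(\rho)\right]\geq b\left[e^{-E_Y}\frac{\I}{N}+R(\rho)\right],
\end{equation}
with $\|R(\rho)\|_1=O(\epsilon_*^{-1/2})$. Fix $\epsilon_*$ so that
$\|R(\rho)\|_1\leq e^{-E_Y}/4$. The difference between $\langle\Smap_0\rho\rangle$
and the last expression is positive, with trace at most $1-\tfrac34be^{-E_Y}$. The
images of any two states are thus at a distance of at most $2(1-c)$, with
$c=be^{-E_Y}/2$. This is Doeblin's argument, and it shows that
$\langle\Smap_0\rangle$ contracts traceless Hermitian matrices by $1-c$. By
convexity the same is true of Eq.~\eqref{Phi}, and Eq.~\eqref{tele} gives the
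claim.

\subsection{A lower bound on the error}

Finally, we ask whether a different incident state could do much better than
Eq.~\eqref{first}. We measure the duration of an arbitrary state $\rho_X$ through
its Kijowski arrival-time density \cite{Kijowski1974},
$\Pi(s)=\sum_\alpha\braket{s,\alpha|\Xi\rho_X\Xi^\dagger|s,\alpha}$.

\emph{There are numerical constants $\eta,c_1,T_1>0$ with the following property.
Let $\rho_X$ be any state with energy distribution $\beta e^{-\beta E}$ and no
coherence between the two directions at equal energy. Suppose that a fraction at
least $1-\eta$ of $\Pi$ lies in an interval of length $T\geq T_1\beta$. Then a
qubit with $H_Y=\Delta\ket1\bra1$, $\Delta=2\sqrt\eta/T$ and
$G=\beta^{-1/2}(2\I+\sigma^x)$ satisfies}
\begin{equation}\label{lower}
\|\Smap\rho_\beta-\rho_\beta\|_1\geq c_1\,\beta/T .
\end{equation}

The proof is in appendix~\ref{app.qubit}. For $w$ uniform on an interval of length
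$T$, the density $\Pi$ is the convolution of $w$ with a Lorentzian of half-width
$\beta/2$, and all but $O(\beta/T)$ of it lies in an interval of length $2T$. So
the ensemble \eqref{rhow} is optimal up to the logarithm.

The obstruction persists under repeated collisions. For any prescribed waiting
times,
$\|\rho^{(n+1)}-\rho_\beta\|_1+\|\rho^{(n)}-\rho_\beta\|_1\geq c_1\beta/T$. Since
every normalizable state meets the condition on $\Pi$ for large $T$, no effusing
state thermalizes all systems exactly.

\section{Conclusions}\label{sec.concl}

We have shown that effusing packets need not resolve the levels of a system in
order to thermalize it. Their duration, or the time between collisions, has to be
long compared to the crossing time $t_c$ and the thermal time $\hbar\beta$, by a
factor set by the depth of the potential and by the number of collisions needed to
forget the initial state. The conditions of narrowness, non-degeneracy,
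micro-reversibility and genericity in Ref.~\cite{Jacob2021} are replaced by
irreducibility, which is also necessary. Similarly, the condition
$\hbar\Gamma\ll\Delta$ of Ref.~\cite{Tabanera2023} becomes a condition of
diluteness.

Several questions remain open. We do not know whether the logarithm in
Eq.~\eqref{first} is needed. Our upper bound concerns the ensembles of
section~\ref{sec.ens} and potentials of finite range in one dimension, rather than
all effusing states and all scatterers. For a many-body target with local
couplings, Eq.~\eqref{tele} reduces the problem to bounding the number $n_0$ of
collisions needed to mix, and we have not estimated how this number grows with the
size of the target.

\appendix

\section{Thermal weight of a one-particle state}\label{app.heat}

Let $u(x)$ be square integrable. We first show that
\begin{equation}\label{heat}
\Tr_Y\braket{u|e^{-\beta H}|u}\leq e^{\beta v}Z\,
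\min\Big\{\|u\|^2,\ (4\pi\beta)^{-1/2}\Big(\int dx\,|u|\Big)^2\Big\}.
\end{equation}
The argument is the standard one behind Feynman--Kac bounds. By Trotter's formula,
$e^{-\beta H}$ is the strong limit of
$(e^{-\beta p^2/n}e^{-\beta(H_Y+V)/n})^n$. In position space the factors
$e^{-\beta p^2/n}$ are positive scalar kernels. For the matrix factors, H\"older's
inequality for traces and Eq.~\eqref{V} give
\begin{equation}
\Big|\Tr\prod_{i=1}^ne^{-\beta[H_Y+V(x_i)]/n}\Big|\leq\prod_{i=1}^n
\Big(\Tr\,e^{-\beta[H_Y+V(x_i)]}\Big)^{1/n}\leq e^{\beta v}Z .
\end{equation}
The left side of Eq.~\eqref{heat} is therefore at most $e^{\beta v}Z$ times the
expectation of $e^{-\beta p^2}$ in the function $|u|$. This operator has norm $1$
and a kernel bounded by $(4\pi\beta)^{-1/2}$, which proves Eq.~\eqref{heat}.

Now divide $[-a,a]$ into equal cells and sum Eq.~\eqref{heat} over their
normalized indicator functions. The sum is at most
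$e^{\beta v}Z\,2a/\sqrt{4\pi\beta}$. Under dyadic refinement the projectors onto
these step functions increase to $1_{\rm in}$, and Eq.~\eqref{box} follows.

If $u$ is supported in an interval of length $\sqrt d$, then
$(\int|u|)^2\leq\sqrt d\,\|u\|^2$. The Cauchy--Schwarz inequality for the
Hilbert--Schmidt norm then gives, for any $u'$,
\begin{equation}\label{rankone}
\big\|e^{-\beta H/2}\big(\ket u\bra{u'}\otimes\I\big)e^{-\beta H/2}\big\|_1
\leq e^{\beta v}Z\,\min\{1,(d/\beta)^{1/4}\}\,\|u\|\,\|u'\| .
\end{equation}

\section{The estimate in the leads}\label{app.lead}

On each lead, the operator $\Xi^\dagger$ has the kernel
\begin{equation}
\xi(r,s)=\frac{1}{\pi\sqrt2}\int_0^\infty dE\,\frac{\sin kr}{\sqrt k}\,e^{iEs}
=\sum_{n\geq0}b_n\,r^{2n+1}(-is)^{-n-5/4},\qquad
b_n=\frac{(-1)^n\,\Gamma(n+5/4)}{\pi\sqrt2\,(2n+1)!},
\end{equation}
for $s\neq0$. To justify this, insert a factor $e^{-\zeta E}$ with $\zeta>0$.
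Termwise integration of the sine series is then absolutely convergent and gives
the powers $(\zeta-is)^{-n-5/4}$. Since $|\zeta-is|\geq|s|$, we can let
$\zeta\to0$ on $|s|\geq d$. For bounded $r$, the series and its $r$-derivatives
converge uniformly with values in $L^2(\{|s|\geq d\})$.

Consequently, on each lead,
\begin{equation}\label{series}
L_tW_{\Lambda_t}\chi_t=\sum_{n\geq0}b_n\ket{u_n}\bra{u'_n},\qquad
u_n=L_t\,r^{2n+1},\qquad
u_n'=\chi_t\,\Xi^\dagger\big[1_{\Lambda_t}(is)^{-n-5/4}\big].
\end{equation}
With $y=r/\sqrt d$ and $\dot d=\pm1$, we find
\begin{equation}
u_n=d^{\,n-1/2}\Big[\mp\tfrac12y^{2n+2}\chi'(y)-iy^{2n+1}\chi''(y)
-2i(2n+1)y^{2n}\chi'(y)\Big].
\end{equation}
This function is supported in $r\leq\sqrt d$, and
$\|u_n\|\leq C_\chi(n+1)\,d^{\,n-1/4}$, where $C_\chi$ depends only on $\chi$.

We have $|s|\geq d$ on $\Lambda_t$. Moreover, $\Lambda_t$ has length $T$ if
$t\notin I$, while $d\leq T$ if $t\in I$. In both cases
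\begin{equation}
\|u'_n\|\leq\Big(\int_{\Lambda_t}ds\,|s|^{-2n-5/2}\Big)^{1/2}
\leq2\,d^{-n-3/4}\min\{1,(T/d)^{1/2}\}.
\end{equation}
Applying Eq.~\eqref{rankone} to each term of Eq.~\eqref{series} on both leads
proves Eq.~\eqref{lead}, with $C_1=4C_\chi\sum_n(n+1)|b_n|<\infty$.

\section{Observables that do not relax}\label{app.irr}

\subsection{Continuity}

Let $u$ have a smooth, compactly supported Fourier transform that vanishes near
$p=0$, and let $y$ be a vector of $Y$. In Cook's formula,
\begin{equation}
\Omega_\pm(u\otimes y)=u\otimes y
+i\int_0^{\mp\infty}dt\,e^{iHt}Ve^{-iH_0t}(u\otimes y),
\end{equation}
the integrand is bounded by $\|V\|\,\|1_{\rm in}e^{-iH_Xt}u\|\,\|y\|$. This bound
is integrable and independent of $H_Y$. Hence $\Omega_\pm$ are strongly continuous
in $H_Y$. It follows that $S$ is weakly continuous and, being unitary, strongly
continuous. Therefore $\Smap_0$ and $Q$ are continuous.

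\subsection{From $Q(A)=0$ to a symmetry of $S$}

Suppose that $Q(A)=0$. The non-negative function $q(A_t)$ is a trigonometric
polynomial in $t$, so it vanishes for all $t$. By Eq.~\eqref{q}, $\rho_\beta>0$
and $[S,H_0]=0$, there are Hermitian matrices $B_t$ such that
\begin{equation}
S^\dagger AS\,(\phi^\alpha_t\otimes y)=\phi^\alpha_t\otimes B_t\,y
\qquad\text{for all }t,\alpha,y.
\end{equation}
Since $S^\dagger AS$ is Hermitian,
$\braket{\phi^\alpha_s|\phi^\alpha_t}(B_t-B_s)=0$. The overlap equals
$\beta/[\beta-i(t-s)]\neq0$, so $B_t=B$ is constant. The packets $\phi^\alpha_t$
span a dense subspace, by uniqueness of the Fourier transform, and thus
$S^\dagger AS=\I\otimes B$. Testing this identity at high energy, where
$s(E)\to\I$, gives $B=A$. Hence $A$ commutes with $S$.

Every $A_t$ then commutes with $S$, and so does each Bohr-frequency component
$A_\omega$ of $A$, together with its adjoint. Assume that $A$ is not a multiple of
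$\I$. If $A_\omega\neq0$ for some $\omega\neq0$, then $A_\omega$ annihilates the
highest or the lowest level. In that case $A_\omega^\dagger A_\omega$ is nonzero
and singular, and it commutes with $H_Y$. Otherwise $A$ itself commutes with
$H_Y$. In either case, exponentiating gives a unitary $U$ that is not a multiple
of $\I$ and commutes with both $H_Y$ and $S$.

\subsection{From a symmetry of $S$ to a symmetry of $V$}

For ${\rm Im}\,z>0$, let $\Psi(z,x)$ be the matrix solution of
$-\Psi''+(H_Y+V)\Psi=z\Psi$ that equals $e^{iKx}$ for $x\geq a$, with
$K=\sqrt{z-H_Y}$. The Weyl--Titchmarsh matrix of the half-line $[-a,\infty)$ is
$\mathcal M(z)=\Psi'(z,-a)\Psi(z,-a)^{-1}$. We use the matrix Borg--Marchenko
theorem \cite[Sec.~3]{Gesztesy2000}: two bounded Hermitian matrix potentials on a
half-line that have the same Weyl--Titchmarsh matrix coincide almost everywhere.

For large real $E$ all channels are open, the transmission matrix is invertible,
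and the reflection matrix from the left, $\hat r=s^{-+}(E)$, has norm less than
one. The matrix $\mathcal M$ continues analytically to these energies, where
\begin{equation}
\mathcal M(E)=iK^{1/2}\big(e^{-iKa}-e^{iKa}\hat r\big)
\big(e^{-iKa}+e^{iKa}\hat r\big)^{-1}K^{1/2}.
\end{equation}
Since $U$ commutes with $K$ and $\hat r$, it commutes with $\mathcal M(E)$, and by
analyticity with every $\mathcal M(z)$. The potential $H_Y+UVU^\dagger$ therefore
has the Weyl--Titchmarsh matrix $U\mathcal MU^\dagger=\mathcal M$. The theorem
gives $UV(x)U^\dagger=V(x)$ almost everywhere, which contradicts irreducibility.

\section{Coherence generated in a qubit}\label{app.qubit}

We prove Eq.~\eqref{lower}, setting $\beta=1$ by rescaling. Translating $\rho_X$
in time only rotates $\Smap\rho_\beta$ by a free evolution, so we center the
interval at $s=0$. Write $\rho_X=\sum_n\ket{u_n}\bra{u_n}$, and collect the even
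components of the $u_n(\epsilon)$ in a vector $\mathbf u(\epsilon)$. The
hypotheses and Parseval's identity give
\begin{equation}\label{shift}
\|\mathbf u(\epsilon)\|^2=\tfrac12e^{-\epsilon},\qquad
\int_0^\infty d\epsilon\,\|\mathbf u(\epsilon+\Delta)-\mathbf u(\epsilon)\|^2
\leq\int ds\,\Pi(s)\,|e^{i\Delta s}-1|^2\leq4\eta+\frac{\Delta^2T^2}{4}=5\eta .
\end{equation}
Let $p_0,p_1$ be the thermal populations and $E=\epsilon+\Delta$. From
Eq.~\eqref{smatrix},
\begin{align}
\braket{0|\Smap\rho_\beta|1}&=\int_0^\infty d\epsilon\,
\big\langle\mathbf u(\epsilon+\Delta),\mathbf u(\epsilon)\big\rangle\,
\mu_\Delta(\epsilon),\label{coh}\\
\mu_\Delta(\epsilon)&=p_0\,s_{00}(E-\Delta)s^*_{10}(E)
+p_1\,s_{01}(E)s^*_{11}(E+\Delta).
\end{align}
Unitarity implies $s_{00}s_{10}^*+s_{01}s_{11}^*=0$ at the energy $E$, so that
\begin{equation}\label{mu}
\mu_\Delta=(p_0-p_1)s_{00}(E)s_{10}^*(E)
+p_0\big[s_{00}(E-\Delta)-s_{00}(E)\big]s_{10}^*(E)
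+p_1s_{01}(E)\big[s_{11}(E+\Delta)-s_{11}(E)\big]^* .
\end{equation}
For $E\geq\Delta$ we have $\|K(E\pm\Delta)-K(E)\|\leq\sqrt2\,\Delta/\sqrt E$ and
$\|(K+iG)^{-1}\|\leq1$. By Eq.~\eqref{contact} and the resolvent identity, the two
brackets are $O[\Delta(1+E^{-1/2})]$, while $|s_{01}|,|s_{10}|\leq2\sqrt E$. Hence
$|\mu_\Delta|\leq C_3\Delta(1+\sqrt\epsilon)$ for $\Delta\leq1$, with a numerical
constant $C_3$.

At $\Delta=0$, the matrix $s(\epsilon)$ has eigenvalues $e^{i\theta_\pm}$ on the
eigenvectors of $\sigma^x$, with $\theta_\pm=-2\arctan[(2\pm1)/\sqrt\epsilon]$.
The difference $\theta=\theta_+-\theta_-$ is negative and vanishes as
$\epsilon\to0$. At fixed $\epsilon>0$, Eq.~\eqref{mu} gives
\begin{equation}
\lim_{\Delta\to0}\frac{\mu_\Delta}{\Delta}
=\tfrac12\big[s_{00}s_{10}^*-s_{00}'s_{10}^*+s_{01}s_{11}'^*\big]
=-\frac i4\big[\sin\theta+(\theta-\sin\theta)'\big].
\end{equation}
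Dominated convergence and an integration by parts then yield
\begin{equation}
\lim_{\Delta\to0}\frac1\Delta\left|\int_0^\infty d\epsilon\,
\tfrac12e^{-\epsilon}\mu_\Delta\right|
=\frac18\int_0^\infty d\epsilon\,e^{-\epsilon}|\theta|\equiv c_2>0 .
\end{equation}
By Eq.~\eqref{shift} and the Cauchy--Schwarz inequality, replacing
$\mathbf u(\epsilon+\Delta)$ by $\mathbf u(\epsilon)$ in Eq.~\eqref{coh} changes
the integral by at most $C_4\Delta\sqrt\eta$, with a numerical constant $C_4$.
Choose $\eta$ such that $C_4\sqrt\eta\leq c_2/4$. For $T$ above a numerical
constant $T_1$ we then have $|\braket{0|\Smap\rho_\beta|1}|\geq c_2\Delta/2$. The
trace distance is at least twice this coherence, and Eq.~\eqref{lower} follows
with $c_1=2c_2\sqrt\eta$.

\end{document}
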